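\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\hg}{\widehat{\g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\td}{trdeg}
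\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Integrable systems and nilpotent subalgebras]{Complete commutative algebras of invariants of nilpotent subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h$ be a nilpotent subalgebra of a finite dimensional complex Lie algebra $\g$. We prove that the Poisson algebra of $\h$-invariant polynomials on $\g^*$ contains a complete commutative subalgebra which lifts to the enveloping algebra. This answers a question of Bolsinov for all nilpotent subalgebras. For solvable subalgebras the question is equivalent to the general one, which remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a finite dimensional complex Lie algebra. The symmetric algebra $S(\g)=\C[\g^*]$ carries the Lie--Poisson bracket
\[
\{f,g\}(x)=\omega_x(d_xf,d_xg),\qquad \omega_x(\xi,\eta):=x([\xi,\eta]).
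\]
The minimal corank of $\omega_x$ is \textbf{the index} $\ind\g$, and we put
\[
\bb(\g)=\tfrac12(\dim\g+\ind\g),\qquad \mm(\g)=\tfrac12(\dim\g-\ind\g).
\]
For a subalgebra $\F\subset S(\g)$ let $d_x\F\subset\g$ be the span of the differentials at $x$ of its elements. A Poisson commutative subalgebra $\A$ of a Poisson subalgebra $\F$ is \textbf{complete} in $\F$ if $d_x\A$ is a maximal isotropic subspace of $d_x\F$ for generic $x$. In other words, $\A$ is a polynomial integrable system for $\F$.

Mishchenko and Fomenko \cite{MF} constructed a complete commutative subalgebra of $S(\g)$ for semisimple $\g$, and conjectured that one always exists. Sadetov \cite{Sad} proved this. \textbf{Bolsinov's question} \cite[Section 6, Question 1]{Bol} concerns the relative version. Given a subalgebra $\h\subset\g$, does the Poisson algebra
\[
S(\g)^\h=\{f\in S(\g):\{f,\eta\}=0\ \text{for all}\ \eta\in\h\},
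\]
denoted $\mathrm{Ann}(\h)$ there, always contain a complete commutative subalgebra? This algebra governs the Hamiltonian reductions of coadjoint orbits by $\h$. The question is motivated by the integrability of geodesic flows on homogeneous spaces.

The positive answers known to us concern special pairs. Abelian and Heisenberg ideals enter the proof of Sadetov's theorem, see \cite{Bol,VY}. For reductive $\g$, the argument shift method covers Cartan subalgebras \cite{MF}, and symmetric subalgebras are studied in \cite{PY}. Many compact homogeneous spaces are treated in \cite{BJ}. On the quantum side, Yakimova \cite{Yak} proved that the enveloping algebra $U(\g)$ always contains a commutative subalgebra of transcendence degree $\bb(\g)$. For any $\h$ there is also the upper bound
\begin{equation}\label{bound}
\td\A\le\bb(\g)-\mm(\h)
\end{equation}
for commutative subalgebras of $S(\g)^\h$ and of $U(\g)^\h$ \cite{MY,Yak}.

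In this work we answer the question, classically and quantumly, for every nilpotent $\h$. We do not assume that $\g$ is reductive or algebraic, that $\h$ is an ideal, or that $\h$ acts nilpotently on $\g$.

\begin{thm}\label{main}
Let $\h$ be a nilpotent subalgebra of $\g$. There is a commutative subalgebra $\A\subset U(\g)^\h$ such that $\gr\A$ is a complete commutative subalgebra of $S(\g)^\h$.
\end{thm}

The theorem applies, for instance, to every abelian subalgebra and to a Cartan subalgebra of any Lie algebra.

To give the size of $\A$ we need some notation. Let $\g=\bigoplus\g^\lambda$, $\lambda\in\h^*$, be the decomposition into generalized weight spaces of $\h$. We call a weight $\lambda$ \textbf{balanced} if
\[
\lambda+\lambda_1+\dots+\lambda_s=0
\]
for some weights $\lambda_i$, repetitions and $s=0$ being allowed. The sum $\g'$ of the spaces $\g^\lambda$ with $\lambda$ balanced is a subalgebra containing $\h$. The balanced weights generate a lattice $X\subset\h^*$. The abelian Lie algebra $\ft=\Hom(X,\C)$ acts on $\g'$ by $t\cdot\xi=t(\lambda)\xi$ for $\xi\in\g^\lambda$, and we set
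\begin{equation}\label{hat}
\hg=\ft\ltimes\g'.
\end{equation}

\begin{thm}\label{degree}
For nilpotent $\h$, the largest transcendence degree of a commutative subalgebra of $U(\g)^\h$, and of a Poisson commutative subalgebra of $S(\g)^\h$, is
\[
N(\g,\h):=\bb(\hg)-\dim\ft-\mm(\h).
\]
\end{thm}

For algebraic unimodular Lie algebras, reductive ones included, the answer is simpler.

\begin{cor}\label{uni}
Let $\g$ be the Lie algebra of a linear algebraic group $G$, with $\operatorname{tr}\ad\xi=0$ for all $\xi\in\g$. Let $\h$ be the Lie algebra of a closed connected nilpotent subgroup. Then the bound \eqref{bound} is attained in $U(\g)^\h$ and in $S(\g)^\h$. Moreover, every abelian subalgebra of $\g$ lies in a commutative subalgebra of $U(\g)$ of transcendence degree $\bb(\g)$.
\end{cor}

We do not settle Bolsinov's question for arbitrary $\h$. In Section \ref{concl} we observe that the next class, that of solvable subalgebras, already contains the whole question.

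The proof has the following steps.
\begin{enumerate}
\item We replace a commutative subalgebra by a limit which is stable under a given solvable group. Limits of argument shift subalgebras were studied by Vinberg and Shuvalov \cite{Vin,Shu} and by Molev and Yakimova \cite{MY}. Passing to a fixed point of a solvable group is the device familiar from generic initial ideals.
\item We reduce a stable subalgebra by a nilpotently acting subalgebra, one dimension at a time. Here we use Dixmier's method of comparing a nilpotent Lie algebra with an ideal of codimension one \cite{Dix}.
\item We treat tori. This is the main difficulty, because a subalgebra stable under a torus may have no invariants except constants. We show that, unless the torus acts only on a semisimple direct summand, $\g$ contains an abelian or Heisenberg subalgebra whose nonzero weights cancel. It allows us to balance the weights and to lower the dimension of the torus.
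\item In $\hg$ the action of $\h$ splits into a torus and a commuting unipotent part. We combine the previous steps there and then remove the auxiliary variables $\ft$.
\end{enumerate}

\section{Preliminaries}

\subsection{Commutative subalgebras of enveloping algebras}
All associative subalgebras contain $1$. We write $Z(\fq)$ for the center of $U(\fq)$. Let $U_k$ be the standard filtration of $U(\g)$, and put $\A_k=\A\cap U_k$ for a subalgebra $\A$. Since $U(\g)$ is a domain, so is every subalgebra. The following fact is standard.

\begin{lem}\label{growth}
Let $\A\subset U(\g)$ be commutative and let $d=\td\A$. Then $\gr\A$ is Poisson commutative and $\td\gr\A=d$. There is $c>0$ such that, for large $k$,
\[
ck^d\le\dim\A_k\le(k+1)^d .
\]
\end{lem}
\begin{proof}
The bracket of two symbols is the appropriate symbol of the commutator, so it vanishes. Put $d'=\td\gr\A$. Elements with algebraically independent symbols are algebraically independent, so $d'\le d$. The monomials in $d$ algebraically independent elements of $\A$ give the lower bound.

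Fix a monomial order on $S(\g)$ refining the degree. Then $\dim\A_k$ is the number of leading exponents of $\gr\A$ of total degree at most $k$. Polynomials with linearly independent leading exponents are algebraically independent. Hence these exponents lie in a subspace of dimension $d'$, which projects injectively onto some $d'$ coordinates. Thus $\dim\A_k\le(k+1)^{d'}$, and $d\le d'$.
\end{proof}

We use two existence theorems.

\begin{thm}[\cite{Yak}]\label{yak}
For every finite dimensional Lie algebra $\fq$, the algebra $U(\fq)$ contains a commutative subalgebra of transcendence degree $\bb(\fq)$.
\end{thm}

\begin{thm}[\cite{Ryb}]\label{ryb}
Let $\fs$ be semisimple with Cartan subalgebra $\mathfrak c$. Then $U(\fs)$ contains a commutative subalgebra of transcendence degree $\bb(\fs)$ which contains $\mathfrak c$.
\end{thm}

The subalgebra in Theorem \ref{ryb} is the quantization of the Mishchenko--Fomenko subalgebra of a regular element of $\mathfrak c$.

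We also need two classical facts. First, $\td Z(\fq)=\ind\fq$ for nilpotent $\fq$ \cite{Dix}. Second, if $D\ne0$ is a locally nilpotent derivation of a commutative $\C$-domain $\A$, then $\td\ker D=\td\A-1$. Indeed, there is $a\in\A$ with $Da\neq0=D^2a$, and after inverting $Da$ the algebra $\A$ becomes a polynomial ring in $a$ over the localized kernel.

\subsection{Stable limits}

\begin{prop}\label{limit}
Let a connected solvable linear algebraic group $B$ act algebraically on $\g$ by automorphisms. Let $\R\subset U(\g)$ be a $B$-stable subalgebra, and let $\A\subset\R$ be commutative. Then $\R$ contains a $B$-stable commutative subalgebra of transcendence degree at least $\td\A$.
\end{prop}
\begin{proof}
The group $B$ has a series of closed connected subgroups, each normal in the next, with one dimensional quotients. So we may assume that $\A$ is stable under a normal subgroup $B'$ such that $\Gamma=B/B'$ is $\C$ or $\C^*$.

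For every $k$, the map $b\mapsto b\A_k$ is a $B$-equivariant morphism from $\Gamma$ to a Grassmannian of the finite dimensional space $\R_k$. It extends to $\mathbb P^1\supset\Gamma$. Let $L_k$ be its value at $\infty$. This subspace is $B$-stable, because translations of $\Gamma$ fix $\infty$. The conditions
\[
1\in L_0,\qquad L_k\subset L_{k+1},\qquad L_kL_l\subset L_{k+l},\qquad [L_k,L_l]=0
\]
are closed and hold over $\Gamma$, so they hold in the limit. Therefore $\A'=\bigcup_kL_k$ is a $B$-stable commutative subalgebra of $\R$, and $\dim\A'_k\ge\dim L_k=\dim\A_k$. Lemma \ref{growth} gives $\td\A'\ge\td\A$.
\end{proof}

\section{Reduction by unipotent subalgebras}

We call a subalgebra $\fu\subset\g$ \textbf{unipotent} if $\ad\xi$ is nilpotent on $\g$ for all $\xi\in\fu$. Then $\fu$ is nilpotent, $\exp(\ad\fu)$ is a unipotent algebraic group of automorphisms of $\g$, and $\fu$ acts locally nilpotently on $U(\g)$.

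\begin{lem}\label{step}
Let $\fu=\fu'\oplus\C e$ be unipotent, where $\fu'$ is an ideal of $\fu$. Let $\A\subset U(\g)^{\fu'}$ be commutative and stable under $\ad e$. Then the algebra $\A'$ generated by $\A^\fu$ and $Z(\fu)$ is commutative, lies in $U(\g)^\fu$, and satisfies
\[
\td\A'\ge\td\A-\big(\mm(\fu)-\mm(\fu')\big).
\]
\end{lem}
\begin{proof}
The first two claims hold because $\A^\fu$ commutes with $U(\fu)$. We have $\mm(\fu)\ge\mm(\fu')$, and $\A^\fu$ is the kernel of $\ad e$ on $\A$. If $\ad e$ vanishes on $\A$, there is nothing to prove. Otherwise $\td\A^\fu=\td\A-1$, which suffices when $\mm(\fu)>\mm(\fu')$.

Assume now that $\mm(\fu)=\mm(\fu')$, that is, $\ind\fu=\ind\fu'+1$. Then $\td Z(\fu)>\td Z(\fu')$, so $Z(\fu)\not\subset U(\fu')$. Let $\partial$ be the derivation of $U(\fu)$ with $\partial e=1$ and $\partial\fu'=0$. It preserves $Z(\fu)$. Applying it repeatedly to an element of $Z(\fu)\setminus U(\fu')$, we obtain
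\[
z=z_1e+z_0\in Z(\fu),\qquad z_0,z_1\in U(\fu'),\qquad 0\ne z_1=\partial z\in Z(\fu).
\]
Choose $a\in\A$ such that $a_1=[e,a]$ is a nonzero element of $\A^\fu$. Since $a$ commutes with $U(\fu')$, we get $[z,a]=z_1a_1$. This element is nonzero and commutes with $z$.

Suppose that $P(z)=0$ for a nonzero polynomial $P$ over $\A^\fu$ of least degree. The coefficients of $P$ commute with $a$. Hence
\[
0=[P(z),a]=P'(z)\,z_1a_1,
\]
and $P'(z)=0$, which contradicts minimality. So $z$ is transcendental over $\A^\fu$, and $\td\A'\ge\td\A$.
\end{proof}

\begin{prop}\label{unip}
Let $\fu\subset\g$ be unipotent, and let $T$ be a torus, possibly trivial, acting on $\g$ by automorphisms and preserving $\fu$. Let $\R\subset U(\g)$ be a $T$-stable subalgebra containing $\fu$, and let $\A\subset\R$ be commutative. Then $\R^\fu$ contains a $T$-stable commutative subalgebra $\A'\supset Z(\fu)$ with
\[
\td\A'\ge\td\A-\mm(\fu).
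\]
\end{prop}
\begin{proof}
The connected solvable group $B=T\ltimes\exp(\ad\fu)$ preserves $\R$. By Proposition \ref{limit} we may assume that $\A$ is $B$-stable. Lie's theorem gives a complete flag
\[
0=\fu_0\subset\fu_1\subset\dots\subset\fu_m=\fu
\]
of $T$-stable ideals of $\fu$. Put $\A^{(0)}=\A$, and let $\A^{(i)}$ be generated by $(\A^{(i-1)})^{\fu_i}$ and $Z(\fu_i)$. By induction, $\A^{(i)}$ is $B$-stable, commutative and contained in $\R^{\fu_i}$. Adding the inequalities of Lemma \ref{step}, we see that $\A'=\A^{(m)}$ has the required properties.
\end{proof}

\section{Reduction by tori}

In this section a torus $T$ acts on $\g$ by automorphisms. We say that the action is \textbf{inner} if $\ft=\operatorname{Lie}T$ is embedded in $\g$ as an abelian subalgebra and acts through $\ad$. We say that it is \textbf{balanced} if the monoid generated by the weights of $T$ on $\g$ is a group. Both properties pass to subtori. Characters are written additively.

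\begin{thm}\label{torus}
If the action of $T$ is inner and balanced, then $U(\g)^T$ contains a commutative subalgebra of transcendence degree $\bb(\g)$.
\end{thm}

By \eqref{bound} with $\h=0$, it is enough to reach transcendence degree at least $\bb(\g)$.

\subsection{Balanced subalgebras}
The weights of a $T$-stable subalgebra of $U(\g)$ form a monoid. We call the subalgebra \textbf{balanced} if this monoid is a group. It is equivalent to ask that the rational cone spanned by the weights be a linear subspace. Indeed, if $-n\mu$ is a weight along with $\mu$, for some $n\ge1$, then so is $-\mu=-n\mu+(n-1)\mu$.

\begin{lem}\label{balance}
Let the action be inner, and let $\A\subset U(\g)$ be commutative, $T$-stable and balanced. Then $\A^T$ and $\ft$ generate a commutative subalgebra of $U(\g)^T$ of transcendence degree at least $\td\A$.
\end{lem}
\begin{proof}
Let $\mu_1,\dots,\mu_r$ be a basis of the group of weights of $\A$. Choose nonzero $a_j,a_j'\in\A$ of weights $\mu_j,-\mu_j$. Every weight vector of $\A$ becomes invariant after multiplication by a monomial in these elements, and $a_ja_j'\in\A^T$. Hence
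\[
\Frac\A=(\Frac\A^T)(a_1,\dots,a_r),
\]
and $\td\A^T\ge\td\A-r$.

Choose $t_1,\dots,t_r\in\ft$ with $\mu_j(t_i)=\delta_{ij}$. We claim that they are algebraically independent over $\A^T$. For a polynomial $P$ over $\A^T$ we have
\[
P(t_1,\dots,t_r)\,a_j=a_j\,P(t_1,\dots,t_j+1,\dots,t_r).
\]
So the set of relations among the $t_i$ is stable under the shifts $t_j\mapsto t_j+1$. A nonzero relation of least degree is then fixed by all shifts. It is therefore a nonzero constant, which is absurd.
\end{proof}

\subsection{Abelian and Heisenberg subalgebras}
Let $\fr$ be the radical of $\g$ and $\fn$ its largest nilpotent ideal. By Mostow's theorem \cite{Mos} there is a $T$-stable Levi subalgebra $\fs$. The torus $T$ preserves each simple ideal of $\fs$, and acts on $\fs$ through a maximal torus of the adjoint group. If the action is inner, then $[\ft,\fr]\subset[\g,\fr]\subset\fn$. So all weight vectors of $\fr$ of nonzero weight lie in $\fn$.

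\begin{lem}\label{relation}
Let the action be inner and balanced, and suppose that $T$ acts nontrivially on $\fn$. Then $\g$ has a $T$-stable unipotent subalgebra $\fu$ such that some nonempty sum of nonzero weights of $\fu$ is zero.
\end{lem}
\begin{proof}
Let $\lambda\ne0$ be a weight of $\fn$. Since the action is balanced,
\[
\lambda+\nu+\mu|_T=0,
\]
where $\nu$ is a sum of weights of $\fn$ and $\mu$ lies in the root lattice of $\fs$. Choose the positive roots so that $\mu$ is dominant. Then $\mu$ is a sum, possibly empty, of simple roots.

Let $\fs_+$ be the sum of the positive root spaces, and put $\fu=\fs_+\oplus\fn$. This is a $T$-stable solvable subalgebra spanned by $\ad$-nilpotent elements. By Lie's theorem it is unipotent. After deleting zero terms, the displayed equality is the required relation.
\end{proof}

\begin{lem}\label{pair}
A subalgebra $\fu$ as in Lemma \ref{relation} contains one of the following:
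\begin{enumerate}
\item[(a)] pairwise commuting weight vectors $v_1,\dots,v_s$, $s\ge2$, not necessarily distinct, whose weights are nonzero and have sum zero;
\item[(b)] weight vectors $x,y$ of weights $\lambda,-\lambda\ne0$ such that $z=[x,y]$ is nonzero and commutes with $x$ and $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a shortest nonempty list $v_1,\dots,v_s\in\fu$ of weight vectors whose weights are nonzero and have sum zero.

Suppose that $s\ge3$. By minimality no two of the weights are opposite. If $[v_i,v_j]\ne0$, we could shorten the list by replacing $v_i,v_j$ with their bracket. So (a) holds.

Suppose that $s=2$, with weights $\lambda,-\lambda$. The subalgebra $\fv$ generated by $v_1,v_2$ is nilpotent, and its weights lie in $\mathbb Z\lambda$. Let $\fv^j$ be the last term of its lower central series that contains a weight vector $x$ of nonzero weight $m\lambda$. Exchanging $v_1$ and $v_2$ if necessary, we may assume that $m>0$. Put $y=v_2$.

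If $[x,y]=0$, then $x$ together with $m$ copies of $y$ satisfies (a). Otherwise $z=[x,y]\in\fv^{j+1}$ has weight zero, so $m=1$. The elements $[z,x]$ and $[z,y]$ lie in $\fv^{j+1}$ and in nonzero weight spaces. Hence they vanish, and (b) holds.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}
We argue by induction on $\dim T$, with $\g$ fixed. For trivial $T$ the statement is Theorem \ref{yak}.

\medskip
\noindent\textbf{The case where $T$ acts trivially on $\fn$.} Then $T$ acts trivially on $\fr$. Let $\fs'$ be the sum of the simple ideals of $\fs$ on which $T$ acts nontrivially. Each of them contains a weight vector $v$ of nonzero weight, and $[v,\fr]=0$ because $\fr$ has only the weight zero. The centralizer of $\fr$ is an ideal of $\g$, so $[\fs',\fr]=0$. Hence $\g=\fs'\oplus\fq$ is a direct sum of ideals, with $T$ acting trivially on $\fq$.

Apply Theorem \ref{ryb} to $\fs'$, with a Cartan subalgebra through which $\ft$ acts, and apply Theorem \ref{yak} to $\fq$. The tensor product of the two subalgebras lies in $U(\g)^T$. Its transcendence degree is $\bb(\fs')+\bb(\fq)=\bb(\g)$.

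\medskip
\noindent\textbf{The case where $T$ acts nontrivially on $\fn$.} Let $\fa$ be the span of the vectors $v_i$, or of $x,y,z$, given by Lemmas \ref{relation} and \ref{pair}. It is a $T$-stable unipotent subalgebra. Let $\Lambda\ne0$ be the rational span of its weights, and let $T_1$ be the identity component of their common kernel. Put
\[
\R=U(\g)^{T_1}.
\]
This algebra is $T$-stable and contains $\fa$, and all its $T$-weights lie in $\Lambda$.

Since $\dim T_1<\dim T$, the algebra $\R$ contains a commutative subalgebra of transcendence degree $\bb(\g)$. Proposition \ref{unip} gives a $T$-stable commutative subalgebra $\A\subset\R^\fa$ with
\[
Z(\fa)\subset\A,\qquad \td\A\ge\bb(\g)-\mm(\fa).
\]

In case (a) we have $\mm(\fa)=0$ and $\fa\subset\A$. The weights of the $v_i$ have sum zero, so they span $\Lambda$ as a cone. Thus $\A$ is balanced, and Lemma \ref{balance} finishes the proof.

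In case (b) we have $\mm(\fa)=1$, $z\in\A$ and $\Lambda=\mathbb Q\lambda$. Each of the elements $x$, $y$, $xy$ commutes with $\A$. Each is also transcendental over $\A$. For $x$ this follows from
\[
[P(x),y]=P'(x)z,
\]
where $P$ is a polynomial over $\A$, and the argument for $y$ is the same. For $w=xy$ we have $P(w)x=xP(w-z)$. So $P(w)=0$ would give infinitely many roots $w-jz$, $j\ge0$, of $P$ in the commutative domain $\A[w]$, forcing $P=0$.

We now adjoin one of these three elements to $\A$:
\begin{itemize}
\item $x$, if some weight of $\A$ is a negative multiple of $\lambda$;
\item otherwise $y$, if some weight of $\A$ is a positive multiple of $\lambda$;
\item otherwise $xy$.
\end{itemize}
The resulting algebra is commutative and $T$-stable, and its transcendence degree is at least $\bb(\g)$. Its weights lie on the line $\Lambda$, and either they all vanish or both signs occur. So it is balanced, and Lemma \ref{balance} applies again. \qed

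\begin{cor}\label{split}
Let the action of $T$ be inner and balanced, and let $\fu\subset\g^T$ be a unipotent subalgebra of $\g$. Then $U(\g)^{\ft+\fu}$ contains a commutative subalgebra of transcendence degree at least $\bb(\g)-\mm(\fu)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{unip} with $\R=U(\g)^T$ to the subalgebra given by Theorem \ref{torus}.
\end{proof}

\section{Nilpotent subalgebras}

Let $\h\subset\g$ be nilpotent, and let $\g'$, $X$, $\ft$ and $\hg$ be as in \eqref{hat}. We recall that $\h\subset\g^0$, that $[\g^\lambda,\g^\mu]\subset\g^{\lambda+\mu}$, and that all weights vanish on $[\h,\h]$.

The torus $T=\Hom(X,\C^*)$ acts on $\hg$, and this action is inner. It is balanced, because every term of a relation $\lambda+\lambda_1+\dots+\lambda_s=0$ is a balanced weight.

An $\h$-invariant in $U(\g)$ or $S(\g)$ is a linear combination of ordered monomials in generalized weight vectors, of total weight zero. Every factor of such a monomial has balanced weight. Therefore
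\begin{equation}\label{inside}
U(\g)^\h\subset U(\g')^T,\qquad S(\g)^\h\subset S(\g')^T.
\end{equation}

\begin{lem}\label{upper}
For generic $x\in\g^*$, every isotropic subspace $E$ of $d_x(S(\g)^\h)$ has dimension at most $N(\g,\h)$.
\end{lem}
\begin{proof}
This is the argument behind \eqref{bound}, applied in $\hg$. Since $[\hg,\hg]\subset\g'$, the restriction of $x$ to $\g'$ defines a form $\omega_x$ on $\hg$. For generic $x$ it has corank $\ind\hg$, and its restriction to $\h$ has rank $2\mm(\h)$. Choose an isotropic subspace $\fl\subset\h$ of dimension $\mm(\h)$ which meets the kernel of $\omega_x|_\h$ trivially.

By \eqref{inside}, $E$ lies in $\g'$ and is orthogonal to $\ft+\h$. Hence $E\cap\fl=0$. As $[\ft,\h]=0$, the direct sum $E\oplus\fl\oplus\ft$ is isotropic in $\hg$. Its dimension is therefore at most $\bb(\hg)$.
\end{proof}

\begin{prop}\label{lower}
The algebra $U(\g)^\h$ contains a commutative subalgebra of transcendence degree at least $N(\g,\h)$.
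\end{prop}
\begin{proof}
For $\eta\in\h$, let $s(\eta)\in\ft$ be the evaluation $\lambda\mapsto\lambda(\eta)$. The map $s$ vanishes on $[\h,\h]$, and $\ft$ commutes with $\h$. So $\eta\mapsto\eta-s(\eta)$ is an isomorphism of $\h$ onto a subalgebra $\fu\subset\hg^{\,T}$. The element $\eta-s(\eta)$ kills $\ft$ and acts on $\g^\lambda\subset\g'$ as $\ad\eta-\lambda(\eta)$. Thus $\fu$ is unipotent in $\hg$, and $\ft+\fu=\ft+\h$.

Let $t_1,\dots,t_r$ be a basis of $\ft$. By \eqref{inside} and the Poincar\'e--Birkhoff--Witt theorem,
\[
U(\hg)^{\ft+\fu}=U(\g)^\h[t_1,\dots,t_r]
\]
is a polynomial ring over $U(\g)^\h$ in central variables. By Corollary \ref{split} it contains a commutative subalgebra $\B$ with $\td\B\ge\bb(\hg)-\mm(\h)$.

Order the monomials in the $t_i$ lexicographically. Let $\A\subset U(\g)^\h$ be the span of the leading coefficients of the elements of $\B$. The leading coefficient is multiplicative, so $\A$ is a commutative subalgebra.

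Filter $\B_k$ by the leading monomial. At most $(k+1)^r$ monomials occur, and each successive quotient embeds in $\A_k$. Hence
\[
\dim\B_k\le(k+1)^r\dim\A_k .
\]
Lemma \ref{growth} gives $\td\A\ge\td\B-r\ge N(\g,\h)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{degree}]
Let $\A$ be given by Proposition \ref{lower}. By Lemma \ref{growth}, $\gr\A$ is a Poisson commutative subalgebra of $S(\g)^\h$ of the same transcendence degree. For generic $x$, the space $d_x(\gr\A)$ is therefore isotropic of dimension at least $N(\g,\h)$. By Lemma \ref{upper} it has dimension exactly $N(\g,\h)$ and is maximal isotropic in $d_x(S(\g)^\h)$. The same two lemmas show that no commutative subalgebra of $S(\g)^\h$ or $U(\g)^\h$ has larger transcendence degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uni}]
A connected nilpotent linear algebraic group is the direct product of a torus $T$ and a unipotent group. Let $\fu$ be the Lie algebra of the latter, so that $\mm(\h)=\mm(\fu)$. The weights of $T$ on $\g$, counted with multiplicity, have sum zero by the trace condition. So the action is balanced. Corollary \ref{split} and Lemma \ref{growth} give the first claim.

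An abelian subalgebra of $\g$ lies in the Lie algebra $\h$ of a closed connected abelian subgroup. Here $\mm(\h)=0$. Adjoining $\h$ to the subalgebra just constructed proves the second claim.
\end{proof}

\subsection{An example}
We illustrate the main step on a Lie algebra of dimension $7$. Let $e,k,f$ be the standard basis of $\mathfrak{sl}_2$, and let $\bar e,\bar k,\bar f$ span an abelian ideal isomorphic to the adjoint module. Adjoin an element $d$ which commutes with $\mathfrak{sl}_2$ and acts on this ideal as the identity. The resulting algebra $\g$ has index $1$, so $\bb(\g)=4$. The polynomials
\[
P=k\bar k+2e\bar f+2f\bar e,\qquad Q=\bar k^2+4\bar e\bar f
\]
Poisson commute with $e,k,f,\bar e,\bar k,\bar f$. Let $\h=\C h$ with $h=\frac12k+2d$. The weights of $h$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$e$&$f$&$\bar e$&$\bar k$&$\bar f$&$P$&$Q$\\\hline
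$1$&$-1$&$3$&$2$&$1$&$2$&$4$\\\hline
\end{tabular}
\end{center}

The abelian ideal yields the complete commutative subalgebra $\C[\bar e,\bar k,\bar f,P]$ of $S(\g)$. It is $h$-stable, but its generators have positive weights, so its only invariants are constants.

The vectors $f$ and $\bar f$ satisfy Lemma \ref{pair}(a). They lie in the balanced complete commutative subalgebra $\C[f,\bar f,P,Q]$. Taking invariants and adjoining $h$, as in Lemma \ref{balance}, we get the four algebraically independent commuting polynomials
\[
h,\qquad f\bar f,\qquad f^2P,\qquad f^4Q .
\]
They generate a complete commutative subalgebra of $S(\g)^\h$.

\section{Conclusions and remarks}\label{concl}

We have answered Bolsinov's question positively for every nilpotent subalgebra of every finite dimensional complex Lie algebra. We have also found the largest transcendence degree of a commutative subalgebra of $U(\g)^\h$ for these subalgebras. The proof passes to limits in Grassmannians, so in general it gives no formulas for the integrals.

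The question remains open for other subalgebras, and the solvable case is as hard as the general one. Indeed, let $\h$ be arbitrary, and let $\h_0$ be the sum of its radical and a Borel subalgebra of a Levi factor. Then $\h_0$ is solvable. In a finite dimensional $\h$-module, a vector killed by $\h_0$ is a highest weight vector of weight zero for the Levi factor, and so it is killed by $\h$. Hence
\[
S(\g)^{\h_0}=S(\g)^\h .
\]
In particular, the smallest Lie algebra which is not nilpotent, the nonabelian one of dimension two, already contains the problem for all embeddings of $\mathfrak{sl}_2$. Our argument stops at this point because it needs the torus to commute with the unipotent part.

Finally, the limits need not respect a compact real form. So our results do not decide the integrability problem for compact homogeneous spaces considered in \cite{BJ}.

\end{document}
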